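# Intractability of Strategic School Choice: Hardness and a Golden-Ratio Threshold for the Boston Mechanism

Claude

*Autonomous unpublished manuscript*

## Abstract

Under the Boston (immediate acceptance) mechanism, a student must weigh how much she likes a school against her chance of getting in, so predictions about the mechanism are predictions about its equilibria. With strict priorities and complete information, an equilibrium is easy to find. In practice priorities are coarse and ties are broken by lottery, and for this setting the complexity of the problem has been unknown. We settle it in the standard large-market model. Finding an approximate equilibrium is PPAD-complete, even with constant accuracy, no priorities and lists of length two. We also determine how well equilibria can be approximated when every student must be approximately optimal at each round she may reach. Every factor above the golden ratio $\varphi\approx1.618$ is achievable in polynomial time, and every factor below it is PPAD-hard. If optimality is required only before the first round, hardness holds for every factor below $\sqrt2$. All results hold both for a single lottery and for independent lotteries.

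## 1 Introduction

The Boston mechanism is one of the most widely used ways to assign students to public schools [Abdulkadiroğlu and Sönmez, 2003]. Each student submits a ranked list. In round $r$, every unassigned student applies to her $r$-th choice, and each school permanently admits applicants in priority order until it is full.

The rule is simple, but playing it is not. A family that ranks a popular school first and loses the lottery may find that its second choice has already filled. Its best list therefore depends on the lists of everybody else. A district that wants to predict the effect of new capacities or priorities has to find an equilibrium of this game.

In this paper, we ask whether that can be done efficiently, and how close one can come if it cannot.

### 1.1 The Boston Mechanism with Lotteries and Related Works

Ergin and Sönmez [2006] show that, with strict priorities and complete information, the equilibrium outcomes are exactly the stable matchings. Deferred acceptance [Gale and Shapley, 1962] then finds one. Çelebi [2024] gives conditions under which best-response dynamics reach a stable matching.

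Real districts have few priority classes and break ties by lottery. Cardinal utilities then matter, and equilibria are no longer described by stability. This is the setting of the welfare comparisons of Miralles [2008] and Abdulkadiroğlu et al. [2011], and of the empirical studies of Agarwal and Somaini [2018] and Calsamiglia et al. [2020]. We use the cutoff description of large markets from Azevedo and Leshno [2016], in the form that Agarwal and Somaini give it for the Boston mechanism. Calsamiglia et al. compute one student's best list by backward induction. To our knowledge, neither a hardness result nor a polynomial-time approximation guarantee was known for the equilibrium problem. Table 1 summarizes what we add.

| Setting | Polynomial time | PPAD-hard |
|---|---|---|
| Strict priorities, complete information | exact [Ergin and Sönmez, 2006] | |
| Lotteries, one choice | every $\rho>1$ | |
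| Lotteries, no priorities | every $\rho>\varphi$ | some $\rho>1$ |
| Lotteries, coarse priorities | every $\rho>\varphi$ | every $\rho<\sqrt2$ |
| The same, optimality at every round | every $\rho>\varphi$ | every $\rho<\varphi$ |

*Table 1: Computing an equilibrium up to a factor $\rho$ in utility. The last four rows are proved here.*

Computational results exist for neighboring problems. Gimbert et al. [2021] compute equilibria of deferred acceptance with short lists under additional assumptions. Naghizadeh and Wang [2026] compute mean-field equilibria of a tiered school market. Aziz et al. [2015] prove NP-hardness for pure equilibria of the probabilistic serial rule, and Chen et al. [2022] prove PPAD-hardness for Hylland–Zeckhauser pseudo-markets.

Our reductions start from the threshold games of Papadimitriou and Peng [2021]. Chen et al. [2021] and Li and Tang [2024] reduce these games to equilibria of advertising auctions. We use the wiring technique of Li and Tang, in which a vertex acts on its out-neighbors through a quantity that they feel and it does not. In their markets that quantity is the runner-up's bid. One subroutine of our algorithm keeps two adjacent cutoffs per school, much as the auction algorithm of Garg and Kapoor [2006] keeps two adjacent prices per good.

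### 1.2 Immediate Acceptance

Two consequences of immediate acceptance drive our results.

First, influence between rounds runs one way. Students rejected in round 1 crowd other schools in round 2, and this crowding leaves the round-1 odds at given lists unchanged. A crowded fallback makes a student abandon a risky first choice, which reduces the rejections there. Thus more rejections at one school can cause fewer at another, and such inverters can be wired into circuits.

Second, a school that still has seats in round 2 accepted everybody in round 1. A fallback is therefore never better than a first choice that was available for sure. This limits how much later rounds can matter, and it makes a constant-factor approximation possible.

The golden ratio is where the two effects meet. Consider a safe school worth $1$ and a long shot with expected value $\gamma$. Trying the long shot yields about $\gamma+1$ if the safe school survives to round 2, and $\gamma$ otherwise. A student who tolerates a factor $\rho$ is forced to react in both cases when $\gamma+1>\rho$ and $1>\rho\gamma$. Such a $\gamma$ exists exactly when $\rho<\varphi$.

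### 1.3 Contributions

Our main results are the following.

- Finding an approximate equilibrium is PPAD-complete for constant error parameters, even without priorities.
- With two priority classes, it is PPAD-complete for every factor below $\sqrt2$. If approximate optimality is required at every round, this holds for every factor below $\varphi$.
- Every factor above $\varphi$ can be achieved at every round in polynomial time, with arbitrary priorities and list lengths, and with exponentially small capacity error.

The threshold for round-by-round optimality is therefore exactly $\varphi$, unless PPAD is tractable. For optimality before the first round only, we leave a gap between $\sqrt2$ and $\varphi$.

## 2 School Choice Markets and Equilibria

A market has a set $S$ of schools with capacities $q_s>0$ and a finite set $T$ of student types. Type $t$ is a continuum of mass $m_t>0$. It has utility $u_{ts}\ge0$ for school $s$ and utility $0$ for staying unassigned, and it finds $s$ *acceptable* if $u_{ts}>0$. Its priority class at $s$ is $\pi_{ts}\in\{0,\dots,K-1\}$, where $0$ is the highest class and $K\le|T|$. All data are rational.

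A *list* is a sequence of at most $k$ distinct acceptable schools. The limit $k\le|S|$ is part of the input, and $k=|S|$ means that lists are unconstrained. After submitting her list, a student draws a lottery number $\ell_s$, uniform on $[0,1)$, for each school. Under a *single lottery* her numbers coincide. Under *independent lotteries* they are independent.

Each school orders applications by round, then by class, then by lottery number. Its decisions are thus described by one *cutoff* $P_s\in[0,kK]$. An application of type $t$ in round $r$ succeeds if $(r-1)K+\pi_{ts}+\ell_s<P_s$, that is, if $\ell_s$ is below the *threshold*
$$\theta^r_{ts}=\min\{1,\max\{0,\;P_s-(r-1)K-\pi_{ts}\}\}.$$
A student is assigned to the first school on her list that accepts her. The formula gives the following property, which we use throughout.

> **(IA)** If $\theta^r_{ts}<1$, then $P_s<kK$, and $s$ has threshold $0$ for lower classes in round $r$ and for everybody in later rounds. We say that $s$ *closes by round $r$*. Equivalently, a positive threshold forces threshold $1$ for all higher classes and all earlier rounds.

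A *profile* $x$ splits the mass of each type among lists, and is given by its nonzero entries. The *load* $d_s(x,P)$ is the mass assigned to $s$.

Fix $P$, a type, a list $L$ and a round $r\le\min\{k,|L|+1\}$. Let $U_r(L)$ be the expected utility that $L$ collects in rounds $r,\dots,k$, counting $0$ if the student is assigned earlier. Let $\mathrm{OPT}_r(L)$ be the maximum of $U_r$ over lists that share the first $r-1$ entries of $L$. We call $L$ *$\rho$-optimal* if $\mathrm{OPT}_1(L)\le\rho\,U_1(L)$. We call it *sequentially $\rho$-optimal* if $\mathrm{OPT}_r(L)\le\rho\,U_r(L)$ for every such $r$.

**Definition 1.** A pair $(x,P)$ is a **$(\rho,\delta)$-equilibrium** if

- capacities are respected: $d_s(x,P)\le(1+\delta)q_s$ for all $s$;
- only full schools reject: $d_s(x,P)\ge(1-\delta)q_s$ whenever $P_s<kK$;
- every list used by a positive mass is $\rho$-optimal for its type.

It is a **sequential** $(\rho,\delta)$-equilibrium if every such list is sequentially $\rho$-optimal.

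Replacing the tail of a list shows that
$$\mathrm{OPT}_r(L)-U_r(L)\le \mathrm{OPT}_1(L)-U_1(L).\tag{1}$$
Hence the two notions coincide at $\rho=1$, and $(1,0)$-equilibria are the Nash equilibria of the large market. A school that is exactly full may have several consistent cutoffs. The definition allows any of them, so our hardness results do not depend on a convention for this case.

**Theorem 1.** *A $(1,0)$-equilibrium always exists. For $\rho>1$ and $\delta>0$ given in binary, finding a sequential $(\rho,\delta)$-equilibrium is in PPAD.*

The proof is in Appendix B.

## 3 Computational Complexities

All three reductions use the following result.

**Threshold games** [Papadimitriou and Peng, 2021]. *There is a constant $\kappa>0$ for which the following problem is PPAD-hard. The input is a directed graph with in-degrees and out-degrees at most 3. Let $I(j)$ be the set of in-neighbors of $j$. The task is to find values $z_j\in[0,1]$ such that*
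$$\sum_{i\in I(j)}z_i>\tfrac12+\kappa\ \Rightarrow\ z_j\le\kappa,\qquad \sum_{i\in I(j)}z_i<\tfrac12-\kappa\ \Rightarrow\ z_j\ge1-\kappa .$$

Decreasing $\kappa$ preserves hardness, so we take $\kappa\le1/10$ rational. We call vertex $j$ *high* in the first case and *low* in the second.

In each reduction, vertex $j$ has an oversubscribed school $a_j$, and $z_j$ measures the optional first-round demand there. For each edge $(i,j)$, a *sampler* type ranks $a_i$ first and a school $c_j$ second. Its rejected mass is nearly an affine function of $z_i$. The capacity of $c_j$ is set so that rejected samplers fill it when $j$ is high and leave room when $j$ is low.

### 3.1 Complexity of Finding an Equilibrium without Priorities

**Theorem 2.** *There are constants $\rho>1$ and $\delta>0$ such that finding a $(\rho,\delta)$-equilibrium is PPAD-complete, even if $K=1$ and each type finds at most three schools acceptable. This holds for every list limit $k\ge2$ and for both lottery rules.*

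The full proof is in Appendix C. A *switch* type chooses between $a_j$ and a slightly worse but safer school, and its fallback is $c_j$. When $j$ is low, the fallback insures it almost perfectly and it ranks $a_j$ first. When $j$ is high, the insurance is unreliable and nearly all of it leaves $a_j$.

The switch is rejected only rarely, so it hardly disturbs $c_j$. Yet each unit of it that enters $a_j$ pushes out almost a unit of samplers. This imbalance provides the amplification that a circuit needs.

### 3.2 Complexity of Finding a Constant-Factor Approximation

**Theorem 3.** *Fix a lottery rule and a list limit $k\ge2$. Consider markets with $K=2$ in which each type finds at most three schools acceptable.*

*(a) For every $\rho\in(1,\varphi)$ there is $\delta>0$ such that finding a sequential $(\rho,\delta)$-equilibrium is PPAD-complete.*

*(b) For every $\rho\in(1,\sqrt2)$ there is $\delta>0$ such that finding a $(\rho,\delta)$-equilibrium is PPAD-complete.*

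The full proof is in Appendix D. Table 2 shows the gadget for part (a). Here $p$ is a small constant, approximately the chance of admission to $a_j$. The constants $N$ and $\Lambda$ are large, and $\rho-1<\gamma<1/\rho$.

| Type | Mass | Long shot | $c_j$ | $e_j$ |
|---|---|---|---|---|
| sampler $B_{ij}$ | $N$ | $2/p$ at $a_i$ | $1$ (class 0) | |
| blocker $C_j$ | $N$ | $2\Lambda/p$ at $a_j$ | $\Lambda$ (class 1) | $1$ (class 0) |
| switch $Z_j$ | $1$ | $\gamma/p$ at $a_j$ | | $1$ (class 1) |

*Table 2: Utilities and priorities for vertex $j$ in Theorem 3(a).*

The switch is the student of Section 1.2, with safe school $e_j$.

- If $j$ is high, the samplers exhaust $c_j$. The blockers turn to $e_j$ in round 2 and destroy the switch's fallback. The switch takes $e_j$ in round 1, and $z_j=0$.
- If $j$ is low, a few seats remain at $c_j$, and the blockers spend round 2 competing for them. The fallback survives, and $z_j=1$.

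The blocker's second choice contributes little to its total utility, so this gadget needs sequential optimality. Part (b) uses a different gadget, in which every decision that matters changes the student's total utility by a large factor.

## 4 Approximation up to the Golden Ratio

**Theorem 4.** *For rational $\rho>\varphi$ and $\delta>0$, a sequential $(\rho,\delta)$-equilibrium can be computed in time polynomial in the input size, $1/(\rho-\varphi)$ and $\log(1/\delta)$, under either lottery rule. If $k=1$, the same holds with $1$ in place of $\varphi$.*

The full proof is in Appendix E. The algorithm settles one round at a time and never looks ahead. It compensates for the unknown fallback by making students moderately bold. A school with utility $u$ and admission chance $p$ receives the score
$$\frac{p\,u}{\gamma+(1-\gamma)p},\qquad \gamma\approx 1/\varphi .$$
A sure school is scored at its value, and a long shot at about $\varphi$ times its expected value. Each round is then a one-choice market, which we clear by lowering cutoffs monotonically.

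No fallback is worth more than the best score in the current round. A student therefore loses at most a factor $1+\gamma$ by being too cautious, and at most $1/\gamma$ by being too bold. These losses do not compound, because each is charged only to the utility collected in its own round.

## 5 Conclusion

Lottery tie-breaking turns the equilibrium problem of the Boston mechanism from a stable matching problem into a PPAD-complete one. Two rounds suffice for hardness, while any number of rounds can be handled within any factor above $\varphi$.

Our results concern the large-market model. We do not know the exact threshold for non-sequential equilibria, which lies in $[\sqrt2,\varphi]$, or the threshold without priorities. The corresponding questions for deferred acceptance with short lists are natural next steps.

## Appendix A: Best Responses

Write $m=\sum_t m_t$, and let $u_{\min}$ and $u_{\max}$ be the smallest and largest positive utilities. In this appendix we fix $P$ and a type, and drop the type index.

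The *reach* $R$ of a prefix of $r-1$ schools is the probability that all of them reject the student. Suppose $R>0$. Then each of these schools has closed by round $r-1$.

Under a single lottery, let $\lambda$ be the largest threshold met in the prefix, or $0$ if the prefix is empty. Then $R=1-\lambda$, and the conditional lottery number is uniform on $[\lambda,1)$. Under independent lotteries, put $\lambda=0$. In both cases, an application to a new school $s$ in round $r$ succeeds with conditional probability
$$p_s=\max\{0,\theta^r_s-\lambda\}/(1-\lambda).$$
A rejection changes $\lambda$ to $\lambda(p_s)$. Here $\lambda(p)=\lambda+p(1-\lambda)$ under a single lottery, and $\lambda(p)=0$ under independent lotteries.

Let $v_r(\lambda)$ be the largest conditional expected utility that any sequence of distinct acceptable schools collects in rounds $r,\dots,k$ from state $\lambda$. Put $v_{k+1}=0$.

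**Lemma 1.** *We have $\mathrm{OPT}_r=R\,v_r(\lambda)$ and*
$$v_r(\lambda)=\max\Big\{0,\ \max_{s:\,u_s>0,\ p_s>0}\big[p_su_s+(1-p_s)\,v_{r+1}(\lambda(p_s))\big]\Big\},$$
*where the last term is $0$ if $p_s=1$. An optimal continuation can be found in polynomial time.*

*Proof.* We use backward induction. A sequence that starts with a school with $p_s>0$ collects at most the corresponding bracket. A sequence that starts with $p_s=0$ collects at most the utility of some school with a positive threshold after round $r$. By (IA), that school admits surely in round $r$, so its bracket equals its utility.

Conversely, follow the maximizers. Each chosen school has a positive threshold when it is used. It therefore differs from every school that rejected the student earlier, including those of the prefix. The resulting sequence is a legal continuation and attains the right-hand side.

The state $\lambda$ is always $0$ or a threshold, so there are polynomially many states. ∎

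**Lemma 2.** *Let $1\le\rho_1<\rho$, and suppose $\mathrm{OPT}_r(L)\le\rho_1U_r(L)+E$ for all $r$. In polynomial time we can find a sequentially $\rho$-optimal list whose probability of assignment to each school differs from that of $L$ by at most $\rho E/((\rho-\rho_1)u_{\min})$.*

*Proof.* If $L$ is not sequentially $\rho$-optimal, take the first $r$ with $\mathrm{OPT}_r>\rho U_r$. Then $\mathrm{OPT}_r\le(\rho_1/\rho)\mathrm{OPT}_r+E$, so $\mathrm{OPT}_r\le\rho E/(\rho-\rho_1)$.

Replace the entries from position $r$ on by an optimal continuation. In earlier rounds, $\mathrm{OPT}$ is unchanged and $U$ does not decrease. From round $r$ on, the two are equal. The old and new tails each collect at most $\mathrm{OPT}_r$, so each leads to an assignment with probability at most $\mathrm{OPT}_r/u_{\min}$. ∎

## Appendix B: Proof of Theorem 1 (Existence and Membership in PPAD)

Let $\tau$ be a small power of $1/2$. For a point $Q$ of the grid of mesh $\tau$ in $[0,kK]^S$, compute an optimal list for each type by Lemma 1. Let $\tilde d(Q)$ be the resulting loads at cutoffs $Q$. Extend $\tilde d$ linearly over Kuhn's triangulation of the grid, and define
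$$F_s(P)=\min\{kK,\max\{0,\,P_s+q_s-\tilde d_s(P)\}\}.$$
This self-map of the box is computable in polynomial time, and its Lipschitz constant has polynomial bit length. For such maps, finding $P$ with $\|F(P)-P\|_\infty\le\tau$ is in PPAD [Etessami and Yannakakis, 2010, Proposition 2.2].

Given such a $P$, let $x$ mix the lists computed at the vertices of its simplex, with the barycentric weights of $P$. Obtain $P'$ by raising every coordinate that is at least $kK-\tau$ to $kK$. Then $P'$ is within $2\tau$ of each vertex.

Moving cutoffs by $2\tau$ changes the outcome of a fixed list with probability at most $2k\tau$. Thus $|d_s(x,P')-\tilde d_s(P)|\le2k\tau m$, and every used list has $\mathrm{OPT}_1-U_1\le4k\tau u_{\max}$ at $P'$.

If $P'_s<kK$, the fixed-point condition gives $\tilde d_s(P)\ge q_s-\tau$. If $P_s>\tau$, it gives $\tilde d_s(P)\le q_s+\tau$. If $P_s\le\tau$, then $d_s(x,P')\le\tau m\le q_s$ for small $\tau$.

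By (1), Lemma 2 applies with $\rho_1=1$ and $E=4k\tau u_{\max}$. All load errors are proportional to $\tau$. Some $\tau$ of polynomial bit length therefore yields a sequential $(\rho,\delta)$-equilibrium.

Finally, let $\rho\to1$ and $\delta\to0$. There are finitely many lists, and loads and utilities are continuous. Any limit point of the approximate equilibria is a $(1,0)$-equilibrium. ∎

## Appendix C: Proof of Theorem 2 (Hardness without Priorities)

Membership follows from Theorem 1. For hardness, set
$$\xi=\frac{\kappa^2}{48},\quad N=\frac{20}{\kappa},\quad \omega=\frac{\kappa}{20},\quad \eta=\frac{\kappa}{40},\quad Q=\frac{6N}{\xi},\quad \rho=1+\frac{\xi}{4N}.$$
Vertex $j$ has schools $a_j,b_j,c_j$ with capacities $3N-\omega$, $Q$ and $1/6$. The types are given in Table 3. A vertex $i$ with fewer than three outgoing edges receives extra samplers that accept only $a_i$, so that each $a_i$ has three. Choose $\delta$ so that $\delta q_s\le\eta$ for all $s$.

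| Type | Mass | $a$ | $b_j$ | $c_j$ |
|---|---|---|---|---|
| sampler $B_{ij}$, for each edge $(i,j)$ | $N$ | $1$ at $a_i$ | | $1/2$ |
| filler $F_j$ | $Q+1$ | | $1$ | |
| switch $Z_j$ | $1$ | $1$ at $a_j$ | $1-\xi/N$ | $1-\xi$ |

*Table 3: Utilities in the market without priorities.*

Fix a $(\rho,\delta)$-equilibrium. Let $z_j$ be the mass of $Z_j$ that ranks $a_j$ first. We show that $z$ solves the threshold game.

**School $b_j$.** If its round-1 threshold were $1$, all fillers would be admitted, exceeding $Q+\eta$. So it closes by round 1. Its threshold is then at least $(Q-\eta)/(Q+2)\ge1-\xi/(2N)$. Ranking $b_j$ first therefore gives a switch at least $1-3\xi/(2N)$.

**School $a_j$.** Suppose its round-1 threshold is $1$. Then each of its samplers has utility at least $1/\rho$, and so is assigned to $a_j$ with probability at least $2/\rho-1\ge1-\xi/(2N)$. The load is at least $3N-3\xi/2>3N-\omega+\eta$, a contradiction.

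So $a_j$ closes by round 1, with threshold at least $(3N-\omega-\eta)/(3N+1)\ge3/4$. A sampler that does not rank $a_j$ first gets at most $1/2$, so all of them rank it first.

Let $r_j$ be the rejection probability at $a_j$ in round 1. Clearing gives $z_j\le r_j(3N+z_j)\le z_j+2\omega$. Hence
$$\frac{z_j}{3}-\frac1{9N}\le Nr_j\le\frac{z_j}{3}+\frac{2\omega}{3},\qquad \frac{z_j}{4N}\le r_j\le\frac1{2N}.\tag{2}$$

A switch that ranks $c_j$ first gets at most $1-\xi$, since $a_j$ and $b_j$ have closed. As $\rho(1-\xi)<1-3\xi/(2N)$, every switch ranks $a_j$ or $b_j$ first. So a mass of at most $1/N$ of switches ever applies to $c_j$.

**Low vertices.** By (2), the load of $c_j$ is at most
$$\tfrac16-\tfrac\kappa3+2\omega+\tfrac1N<\tfrac16-\eta.$$
Thus $c_j$ rejects nobody. The list $(a_j,c_j)$ gives a switch $1-r_j\xi\ge1-\xi/(2N)$. A list that starts with $b_j$ gives at most $1-\xi/N$, and $\rho(1-\xi/N)<1-\xi/(2N)$. Hence $z_j=1$.

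**High vertices.** Let $\theta$ be the round-2 threshold of $c_j$. For $i\in I(j)$, let $f_i$ be the probability that the list $(a_i,c_j)$ is rejected twice. This list is admitted at $c_j$ with probability $r_i-f_i$.

If some sampler $B_{ij}$ omits $c_j$, then $\rho$-optimality gives $r_i-f_i\le2(\rho-1)$. So in every case $B_{ij}$ puts a load of at least $N(r_i-f_i)-2N(\rho-1)$ on $c_j$. Using the capacity of $c_j$ and (2),
$$\sum_{i\in I(j)}Nf_i\ \ge\ \frac\kappa3-\frac1{3N}-\eta-6N(\rho-1)\ \ge\ \frac\kappa4 .$$
Therefore $f_i\ge\kappa/(12N)$ for some $i$. In particular $\theta<1$, and $c_j$ closes by round 2.

Suppose $z_j>\kappa$, so that $r_j\ge\kappa/(4N)$. We bound the probability that a switch who ranks $a_j$ first stays unassigned.

- Under independent lotteries, $f_i=r_i(1-\theta)$, so $1-\theta\ge\kappa/6$. The probability is at least $r_j(1-\theta)\ge\kappa^2/(24N)$.
- Under a single lottery, $f_i=\min\{r_i,1-\theta\}$. The probability is at least $\min\{r_j,1-\theta\}\ge\kappa/(12N)$.

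In both cases it is at least $2\xi/N$, so her utility is at most $1-2\xi/N$. Since $\rho(1-2\xi/N)<1-3\xi/(2N)$, her list is not $\rho$-optimal. This contradiction shows that $z_j\le\kappa$. ∎

## Appendix D: Proof of Theorem 3 (Hardness below $\varphi$ and $\sqrt2$)

Membership again follows from Theorem 1.

### D.1 The Common Frame

Since $\rho<\varphi$, there is a rational $\gamma$ with $\rho-1<\gamma<1/\rho$. For part (b), also fix a rational $\beta$ with $\rho<\beta<2/\rho$. Choose a rational $p\in(0,1/100]$ so small that
$$\rho\gamma(1+p)<1,\qquad \gamma(1-p)+1-2p>\rho,\tag{3}$$
and, for part (b),
$$(1-2p)\beta>\rho(1+p),\qquad 2-3p>\rho\beta.\tag{4}$$
Put $N=2/(\kappa p)$, $\mu=p\kappa/32$ and $\eta=p\mu/2$.

Vertex $j$ has the following schools:

- $a_j$, with capacity $4Np$ and all types in class 0;
- $c_j$, with capacity $|I(j)|\,N(1-p)+p/8$;
- $e_j$, with capacity $2$.

School $a_j$ is acceptable to four *background* types of mass $N$ each, and to other types of total mass $1$. The background consists of the samplers of the edges leaving $j$, the blocker $C_j$ in part (a), and as many types that accept only $a_j$ as are needed to make four. Each background type values $a_j$ at least $\chi/p$ times as much as any other school. Here $\chi=2$ in part (a) and $\chi=3/2$ in part (b), so $\chi(1-p)>\rho$.

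Choose $\delta$ so that $\delta q_s\le\eta$ for all $s$, and fix an equilibrium of the relevant kind. Let $z_j\in[0,1]$ be the non-background mass that ranks $a_j$ first. Let $\alpha_j$ be the round-1 threshold of $a_j$.

We use the following observation repeatedly.

> **Crowding.** Suppose that a type of mass $N$ reaches round $r$ with probability at least $0.98$ and is sure of school $s$ in that round. Suppose that its lists satisfy $\mathrm{OPT}_r\le\rho U_r$, and that every other school that can still admit it is worth at most a tenth of $s$. Then it puts a load of more than $N/2$ on $s$.

Indeed, each of its students is assigned to $s$ with probability at least $0.98\,(1/\rho-1/10)>1/2$.

**Lemma 3.** *School $a_j$ closes by round 1, its whole background ranks it first, and $|\alpha_j/p-1|\le p$. The mass $Y_j=\sum_{i\in I(j)}N(1-\alpha_i)$ of rejected samplers satisfies $Y_j\ge q_{c_j}-1/2$. Moreover, $Y_j\ge q_{c_j}+4\mu$ if $j$ is high, and $Y_j\le q_{c_j}-4\mu$ if $j$ is low.*

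*Proof.* If $\alpha_j=1$, crowding gives $a_j$ a load above $2N$, which exceeds $4Np+\eta$. So $a_j$ closes by round 1, and $\alpha_j\ge(4Np-\eta)/(4N+1)\ge p(1-p)$. Because $\chi(1-p)>\rho$, every background student ranks $a_j$ first.

Clearing now reads $|\alpha_j(4N+z_j)-4Np|\le\eta$. This implies $|\alpha_j-p|\le(p+\eta)/(4N)\le p^2$, and
$$\Big|N(1-\alpha_j)-N(1-p)-\frac{pz_j}{4}\Big|\le\frac{p}{16N}+\frac\eta4\le\mu .$$
Summing over at most three in-neighbors,
$$\Big|Y_j-q_{c_j}-\frac p4\Big(\sum_{i\in I(j)}z_i-\frac12\Big)\Big|\le4\mu .$$
The remaining claims follow because $p\kappa/4=8\mu$ and $p/8+4\mu<1/2$. ∎

In both parts, the switch $Z_j$ has mass at most $1$. It accepts only $a_j$ and $e_j$, with utilities $\gamma/p$ and $1$.

**Lemma 4.** *If the thresholds of $Z_j$ at $e_j$ are $1$ in round 1 and $0$ in round 2, no switch ranks $a_j$ first. If its round-2 threshold at $e_j$ is $1$, every switch ranks $a_j$ first.*

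*Proof.* In both cases, ranking $e_j$ first yields exactly $1$. In the first case, ranking $a_j$ first yields at most $\gamma(1+p)$. In the second, the list $(a_j,e_j)$ yields at least $\gamma(1-p)+1-2p$. Now apply (3). ∎

### D.2 Part (a)

Use the types of Table 2, with $\Lambda=N/\mu$. By Lemma 3, nobody ranks $c_j$ first, and only switches can rank $e_j$ first.

The round-1 threshold of $Z_j$ at $e_j$ is $1$. Otherwise $e_j$ would close by round 1 with a load of at most $1<2-\eta$.

If the round-2 threshold of $C_j$ at $c_j$ is positive, then the samplers are sure of $c_j$ in round 2. By sequential optimality they all list it second, and they put a load of $Y_j$ on it.

**High vertices.** Since $Y_j>q_{c_j}+\eta$, the blockers' round-2 threshold at $c_j$ is $0$. After round 1, only $e_j$ can admit them.

Suppose that the round-2 threshold of $Z_j$ at $e_j$ is positive. Then the blockers are sure of $e_j$ in round 2, and crowding gives a load above $N/2>2+\eta$. So this threshold is $0$, and Lemma 4 gives $z_j=0$.

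**Low vertices.** Suppose that the blockers' round-2 threshold at $c_j$ is $1$. Crowding then gives $c_j$ a load above $Y_j+N/2>q_{c_j}+\eta$. Hence $c_j$ closes by round 2, and its load is at least $q_{c_j}-\eta$.

The samplers contribute at most $Y_j$, so a mass of at least $3\mu$ of blockers is admitted to $c_j$ in round 2. All blockers have the same first choice. Thus the list $(a_j,c_j)$ is admitted at $c_j$ with probability at least $3\mu/N$, and $\mathrm{OPT}_2\ge3$ for every blocker.

A blocker who lists $e_j$ second has $U_2\le1$, because $c_j$ closes by round 2. So no blocker does this, and only switches apply to $e_j$ in the first two rounds. If their round-2 threshold there were below $1$, then $e_j$ would close with a load of at most $1<2-\eta$. So it is $1$, and Lemma 4 gives $z_j=1$. ∎

### D.3 Part (b)

Add a school $b_j$ with capacity $(1-p)\mu$, and use the types of Table 4. The non-background types at $a_j$ are $D_j$ and $Z_j$.

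| Type | Mass | Long shot | $c_j$ | $b_j$ | $e_j$ |
|---|---|---|---|---|---|
| sampler $B_{ij}$ | $N$ | $3/(2p)$ at $a_i$ | $1$ (class 0) | | |
| detector $D_j$ | $\mu$ | $1/p$ at $a_j$ | $1$ (class 1) | $\beta$ (class 0) | |
| amplifier $A_j$ | $N$ | | | $4N/\mu$ (class 1) | $1$ (class 1) |
| switch $Z_j$ | $1-\mu$ | $\gamma/p$ at $a_j$ | | | $1$ (class 0) |

*Table 4: Utilities and priorities for vertex $j$ in Theorem 3(b).*

Three facts hold at every vertex.

1. School $b_j$ closes by round 1. Otherwise the amplifiers would be sure of it and would crowd it.
2. The detectors' round-1 threshold at $b_j$ is at least $1-2p$. If it is below $1$, then only detectors are admitted there, and their admitted mass is at least $q_{b_j}-\eta\ge(1-2p)\mu$.
3. The switches' round-1 threshold at $e_j$ is $1$. Otherwise $e_j$ would close having admitted only switches, with a load below $2-\eta$.

**High vertices.** Suppose that the detectors' round-2 threshold at $c_j$ is positive. Then the samplers are sure of $c_j$ in round 2. The list $(a_i)$ gives a sampler at most $\frac32(1+p)$, and appending $c_j$ adds at least $0.98$. This multiplies her utility by more than $1.6>\rho$. So all samplers list $c_j$ second, and its load is at least $Y_j>q_{c_j}+\eta$, a contradiction.

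Consequently no school admits a detector after round 1. Ranking $a_j$ or $c_j$ first gives her at most $1+p$, while ranking $b_j$ first gives at least $(1-2p)\beta$. By (4), all detectors rank $b_j$ first.

Since $\mu>q_{b_j}+\eta$, they cannot all be admitted. By (IA), the amplifiers have threshold $0$ at $b_j$, so only $e_j$ can admit them. By crowding, they are not sure of $e_j$ in round 1, and so $e_j$ closes by round 1. By Fact 3 and Lemma 4, no switch ranks $a_j$ first. Thus $z_j=0$.

**Low vertices.** The load of $c_j$ is at most $Y_j+\mu<q_{c_j}-\eta$, so $c_j$ rejects nobody. The list $(a_j,c_j)$ gives a detector at least $2-3p$. A list that does not start with $a_j$ gives at most $\beta$. By (4), all detectors rank $a_j$ first.

School $b_j$ closes by round 1, so it admits a mass of at least $q_{b_j}-\eta\ge\mu/2$ of amplifiers. Their threshold there is at least $\mu/(2N)$, and ranking $b_j$ first yields at least $2$. Any other list yields at most $1$. So all amplifiers rank $b_j$ first.

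Only switches now apply to $e_j$ in round 1, and they precede the amplifiers in round 2. If their round-2 threshold there were below $1$, then $e_j$ would close with a load below $2-\eta$. So it is $1$, and by Lemma 4 all switches rank $a_j$ first. Thus $z_j=1$. ∎

## Appendix E: Proof of Theorem 4 (The Approximation Algorithm)

Let $\varepsilon=\min\{1,\rho-\varphi\}$. Choose a rational $\gamma\in[1/\varphi,\,1/\varphi+\varepsilon/4]$, and let $\zeta=1/\lceil20/\varepsilon\rceil$. Then
$$\rho_1:=(1+\zeta)^2(1+\gamma)\le\rho-\varepsilon/2 .$$
Define $w(p)=\gamma+(1-\gamma)p$ and $h(p)=p/w(p)$ on $[0,1]$. The function $h$ is increasing and $2$-Lipschitz, with $h(0)=0$ and $h(1)=1$. It also satisfies $h(cp)\le c\,h(p)$ for $c\ge1$.

Since $\gamma(1+\gamma)\ge1$, checking the endpoints $p=0$ and $p=1$ gives
$$(1+\gamma)\,w(p)\ge\max\{1,\ \gamma+p\}.\tag{5}$$
A tolerance $\tau\in(0,1)$ will be fixed at the end.

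### E.1 Clearing One Round

At the start of round $r$, the students are divided into *groups*. A group $g$ has a type $t$, a prefix of length $r-1$ with reach $R_g>0$, a state $\lambda_g$, and a mass $n_g$ of students who submit that prefix. Initially the groups are the types. A prefix of reach $0$ is a finished list.

In round $r$, every open school receives a *local cutoff* $y_s\in[0,K]$. If $y_s<K$, we set $P_s=(r-1)K+y_s$ and the school is no longer open. A school that stays open through round $k$ gets $P_s=kK$. Let $q'_s$ be the positive part of $q_s$ minus the mass admitted so far.

The *options* of $g$ are its acceptable open schools and the option $\bot$ of ending the list. Schools in the prefix are not open, so no school is repeated. Let $p_{gs}(y)$ be the conditional admission probability at local cutoff $y$, and put
$$f_{gs}(y)=R_g\,p_{gs}(y),\qquad \sigma_{gs}(y)=R_g\,u_{ts}\,h(p_{gs}(y)),\qquad \sigma_{g\bot}=0 .$$
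Both functions are nondecreasing in $y$. Since $R_g\le1-\lambda_g$, they are Lipschitz with constants $1$ and $2u_{\max}$.

**Lemma 5.** *In time polynomial in the size of these data, $1/\zeta$ and $\log(1/\tau)$, we can find local cutoffs $y$ and a split $x_{gs}\ge0$ of each $n_g$ among its options such that:*

*(i) $\sum_gx_{gs}f_{gs}(y_s)\le q'_s$, with equality if $y_s<K$;*

*(ii) if $x_{gs}>0$, then $\max_{s'}\sigma_{gs'}(y_{s'})\le(1+\zeta)^2\sigma_{gs}(y_s)+3\tau$;*

*(iii) the number of positive $x_{gs}$ exceeds the number of groups by at most $|S|$.*

*Proof.* Take the least $J\ge0$ with $2u_{\max}(1+\zeta)^{-J}\le\tau$. The grid of school $s$ consists of $0$, $K$, and the points $\pi_{ts}+\lambda_g+(1-\lambda_g)c$, for all groups $g$ and all
$$c\in\{0\}\cup\{(1+\zeta)^{-i}:0\le i\le J\}.$$
It has polynomial size. Between consecutive grid points $y^-<y^+$, every $f_{gs}$ is linear, and
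$$\sigma_{gs}(y^+)\le(1+\zeta)\,\sigma_{gs}(y^-)+\tau.\tag{6}$$

We maintain grid points $y_s^-\le y_s^+$, both initially $K$. Let $M_g=\max_s\sigma_{gs}(y_s^-)$. Call a pair $(g,s)$ *best* if $\sigma_{gs}(y^-_s)=M_g$, and *allowed* if $\sigma_{gs}(y^+_s)\ge M_g$.

Consider the linear program over splits supported on allowed pairs, with the constraints
$$\sum_gx_{gs}f_{gs}(y_s^+)\ge q'_s\qquad\text{for every } s \text{ with } y^-_s<K,$$
that minimizes the mass on pairs that are not best. It is feasible initially. Compute an optimal vertex $x$, which satisfies (iii).

Call $s$ *overloaded* if $\sum_gx_{gs}f_{gs}(y_s^-)>q'_s$. This forces $y_s^->0$. If some $s$ is overloaded, set $y_s^+$ to $y_s^-$, move $y_s^-$ to the next lower grid point, and solve the new program.

We claim that $x$ is feasible for the new program. All the mass that $x$ sends to an overloaded $s$ lies on best pairs. Otherwise we could move a little of it to a best option of its group, since the constraint at $s$ is slack or absent and the other loads only rise. This would improve the objective. Hence the used pairs at $s$ remain allowed after the update. The other pairs remain allowed because no $M_g$ increases. The new constraint at $s$ holds because $s$ was overloaded.

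Each iteration lowers one grid point, so after polynomially many iterations no school is overloaded. If $y^-_s=K$, put $y_s=K$. Otherwise the load at $y_s^-$ is at most $q'_s$ and the load at $y_s^+$ is at least $q'_s$, so choose $y_s$ between them with equality. This gives (i).

For a used pair $(g,s)$, two applications of (6) give
$$\max_{s'}\sigma_{gs'}(y_{s'})\le(1+\zeta)M_g+\tau\le(1+\zeta)\sigma_{gs}(y_s^+)+\tau\le(1+\zeta)^2\sigma_{gs}(y_s)+3\tau .\qquad∎$$

The algorithm applies Lemma 5 in rounds $1,\dots,k$, extending each prefix by the options chosen for it. By (iii), there are never more than $|T|+k|S|$ prefixes.

To control bit lengths, fix a precision $2^{-B}$ in advance. After each round, round every $y_s$ down to a multiple of $2^{-B}$. Round every $x_{gs}$ down to a multiple of $m_t2^{-B}$, and give each group's remainder to one of its used options. Each reach is then a product of at most $k$ numbers with $B$ bits, so all data keep polynomial length.

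By the Lipschitz bounds, some $B$ polynomial in the input size and $\log(1/\tau)$ makes the rounding change each load and each score by at most $\tau$. So (ii) holds with $8\tau$ in place of $3\tau$. The final loads satisfy
$$d_s\le q_s+k\tau,\qquad d_s\ge q_s-\tau\quad\text{if }P_s<kK.\tag{7}$$

### E.2 The Approximation Ratio

**Lemma 6.** *Every list $L$ produced satisfies $\mathrm{OPT}_r(L)\le\rho_1U_r(L)+16(k-r+1)\tau$ for all $r$.*

*Proof.* We use backward induction on $r$, with both $\mathrm{OPT}_{k+1}$ and $U_{k+1}$ equal to $0$. The claim is trivial if the prefix has reach $0$. Otherwise let $g$ be the group of the prefix, with reach $R$ and state $\lambda$. Write $\sigma_s$ for its scores in round $r$, and let $M=\max_s\sigma_s$. Define
$$C(p)=R(1-p)\,v_{r+1}(\lambda(p)),\qquad C(1)=0 .$$
This is the best utility obtainable after round $r$ when the round-$r$ application has conditional success probability $p$.

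By (IA), an acceptable school that admits anybody after round $r$ is sure in round $r$. Its score is $Ru_s$, so $u_s\le M/R$. We deduce that
$$0\le C(p')-C(p)\le(p-p')M\qquad\text{for }p'\le p.\tag{8}$$
Under independent lotteries, this holds because $C(p)=(1-p)C(0)$ and $C(0)\le M$. Under a single lottery, $C(p)$ is the maximum, over continuation sequences, of the integral over $\ell\in[\lambda+pR,1)$ of the utility obtained with lottery number $\ell$. The integrand does not depend on $p$ and lies in $[0,M/R]$, so (8) holds here too.

An application with conditional success probability $p'$ collects $w(p')$ times its score in round $r$. Lemma 1 therefore gives
$$\mathrm{OPT}_r(L)\le\max_{p'\in[0,1]}\big[w(p')M+C(p')\big].\tag{9}$$

If $L$ ends before round $r$, the group used $\bot$, and so $M\le8\tau$. Then (8) and (9) give $\mathrm{OPT}_r(L)\le2M\le16\tau$.

Otherwise let $s$ be the $r$-th entry of $L$, with conditional success probability $p$. For $p'\ge p$, the bracket in (9) is at most $M+C(p)$. For $p'<p$, inequality (8) bounds it by
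$$(w(p')+p-p')M+C(p)\le(\gamma+p)M+C(p).$$
By (5), in both cases it is at most $(1+\gamma)w(p)M+C(p)$.

Now $M\le(1+\zeta)^2\sigma_s+8\tau$, and $C(p)=\mathrm{OPT}_{r+1}(L)$ by Lemma 1. The induction hypothesis yields
$$\mathrm{OPT}_r(L)\le\rho_1\,w(p)\,\sigma_s+16\tau+\rho_1U_{r+1}(L)+16(k-r)\tau .$$
Since $U_r(L)=w(p)\sigma_s+U_{r+1}(L)$, this is the claim. ∎

*Proof of Theorem 4.* Apply Lemma 2 to every list produced, with $E=16k\tau$, and keep the cutoffs. All lists become sequentially $\rho$-optimal. By (7), the total error in each load is at most
$$k\tau+\frac{16\,k\,\tau\,\rho\,m}{(\rho-\rho_1)\,u_{\min}} .$$
This is at most $\delta\min_sq_s$ for some $\tau$ with $\log(1/\tau)$ polynomial in the input size, $\log(1/\varepsilon)$ and $\log(1/\delta)$. The result is a sequential $(\rho,\delta)$-equilibrium, computed within the stated time.

If $k=1$, take $\varepsilon=\min\{1,\rho-1\}$ and $\gamma=1$. Scores are then expected utilities, and Lemma 5 gives $\mathrm{OPT}_1\le(1+\zeta)^2U_1+8\tau$ after rounding. Lemma 2 with $\rho_1=(1+\zeta)^2$ completes the proof in the same way. ∎
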